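\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[top=30mm,bottom=30mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Pm}[1]{\Pi_{#1}^{(\mathrm{meta})}}
\newcommand{\Zp}{\hat{\mathbb{Z}}^{p'}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Itheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Inotation}[Itheorem]{Notation}
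\newtheorem{remark}[theorem]{Remark}

\title[The metabelian Grothendieck conjecture via fixed cusps]{A short proof of the metabelian Grothendieck conjecture for genus zero curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of N.~Yamaguchi's theorem that a genus-zero curve over a finitely generated field is determined, up to Frobenius twist, by its geometrically metabelian fundamental group.
The proof rests on two counts: fixed cusps on abelian coverings, and rational points on twisted Fermat curves.
It applies in every characteristic to all hyperbolic curves of genus zero, including four-punctured and isotrivial ones.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Anabelian geometry goes back to A.~Grothendieck's letter \cite{Gro}, which contains the following prediction:

\medskip
\begin{quote}\itshape
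Two hyperbolic curves over a finitely generated extension $k$ of $\Q$ are $k$-isomorphic as soon as their \'etale fundamental groups are isomorphic over the absolute Galois group $G_k$.
\end{quote}
\medskip

This is now a theorem, through the work of H.~Nakamura \cite{Nak2} in genus zero, of A.~Tamagawa \cite{Tam} on affine curves, and of S.~Mochizuki \cite{Moc} in general.
An analogue in positive characteristic is due to J.~Stix \cite{Sti1}.

\bigskip
\noindent{\bf The metabelian quotient}
\bigskip

Let $X$ be a smooth curve of type $(g,r)$, that is, of genus $g$ with $r$ cusps, over a field $k$ of characteristic $p\geq0$ with separable closure $\kbar$.
Let $\Delta_X$ be the maximal pro-prime-to-$p$ quotient of $\pi_1(X_{\kbar})$ (the whole group if $p=0$), and let $\Pi_X$ be the corresponding quotient of $\pi_1(X)$, an extension of $G_k$ by $\Delta_X$.
With $\Delta_X'$ and $\Delta_X''$ denoting the closed derived subgroups, put
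\[
\Pi_X^{(\ab)}\coloneqq\Pi_X/\Delta_X',\qquad \Pm{X}\coloneqq\Pi_X/\Delta_X''.
\]
The metabelian Grothendieck conjecture asks whether $\Pm{X}\to G_k$ already determines $X$.
Nakamura \cite[Theorem~A]{Nak1} showed that it does for four-punctured lines over certain number fields.
N.~Yamaguchi \cite[Theorems~1--3]{Yam3} obtained the following three theorems for $r_1\geq5$, the third for non-isotrivial curves only.
We prove them as stated.

\begin{Itheorem}[Corollary~\ref{cor:main}\ref{it:zero}]\label{I:zero}
Let $X_1,X_2$ be smooth curves over a finitely generated extension $k$ of $\Q$, with $X_1$ of type $(0,r_1)$ and $r_1\geq3$.
Then
\[
\Pm{X_1}\cong_{G_k}\Pm{X_2}\iff X_1\cong_kX_2.
\]
\end{Itheorem}

In characteristic $p>0$, the fundamental group does not distinguish $X$ from its Frobenius twists $X(n)$.
This is the only ambiguity:

\begin{Itheorem}[Corollary~\ref{cor:main}\ref{it:finite}]\label{I:finite}
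Let $X_1,X_2$ be smooth curves over a finite field $k$, with $X_1$ of type $(0,r_1)$ and $r_1\geq3$.
Then
\[
\Pm{X_1}\cong_{G_k}\Pm{X_2}\iff X_1(n)\cong_kX_2\ \text{ for some }n\geq0.
\]
\end{Itheorem}

\begin{Itheorem}[Corollary~\ref{cor:main}\ref{it:positive}]\label{I:positive}
Let $X_1,X_2$ be smooth curves over a finitely generated extension $k$ of $\F_p$, with $X_1$ of type $(0,r_1)$ and $r_1\geq3$.
Then
\[
\Pm{X_1}\cong_{G_k}\Pm{X_2}\iff X_1(n_1)\cong_kX_2(n_2)\ \text{ for some }n_1,n_2\geq0.
\]
\end{Itheorem}

The proof in \cite{Yam3} begins over finite fields.
It recovers the decomposition groups of all closed points from quasi-sections, then the function field by class field theory and Tamagawa's additivity lemma.
Other base fields are reached by specialization and a comparison of maps to $M_{0,r}$.

The recent paper \cite{Yam4} contains two further arguments, both valid for $r_1\geq3$.
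The first \cite[Theorems~A and~2.7]{Yam4} works over finite fields and in characteristic zero, and extends to higher genus.
It uses sections, class field theory, the theorem of Castle, Dan-Cohen and Hasson \cite{CDH} on abstract generalized Jacobians, and specialization.
The second \cite[Theorem~B]{Yam4} is confined to characteristic zero, where it gives a finer pro-$\ell$ statement.
It identifies inertia groups by cyclotomic type and normal terminality, applies Kummer theory on a cyclic covering, and finds the scalar on inertia from a product over roots of unity.
We do not reprove the higher-genus or pro-$\ell$ results.
The cases of Theorem~\ref{I:positive} in which $k$ is infinite and $X_1$ is isotrivial or four-punctured appear to be new.

\bigskip
\noindent{\bf The method}
\bigskip

The metabelian quotient knows the homology of each abelian covering of $X_{\kbar}$.
Taking traces, it therefore knows \emph{which elements of $\Pi_X^{(\ab)}$ fix a cusp}.
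These elements act on the cusps by affine maps, and a pigeonhole argument recovers the cuspidal decomposition groups.
It follows that an isomorphism of metabelian quotients raises all cross-ratios of cusps to a single profinite power $u$.

If some cross-ratio is not a root of unity, a few lines show that $u$ is $1$ or an integral power of $p$.
This already proves Theorems~1 and~3 of \cite{Yam3}.
In the remaining cases we use the fact that the curve
\[
ax^{q-1}+by^{q-1}=z^{q-1}\qquad(a,b\in\F_q^\times,\ q\geq5)
\]
has at least $(q-1)^2$ rational points exactly when $a+b=1$.
This forces $a\mapsto a^u$ to be additive on $\F_q$.

The proof uses no earlier anabelian theorem.
It also needs no sections, no class field theory, no specialization of fundamental groups, and no information on centers or normalizers in metabelian groups.

Several of its ingredients are borrowed.
The detection of cusps by weights, the use of Kummer theory for cross-ratios, and the final descent come from Nakamura \cite{Nak2}; see also \cite[Section~9]{Sti2} and, for Frobenius twists, \cite{Yam1}.
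The preservation of inertia groups in Proposition~\ref{prop:inertia} is known \cite[Proposition~1.12]{Yam2}, and the scalar $u$ occurs in \cite[Lemma~6.2]{Yam3} and in \cite{Yam4}.
Counting points on coverings by the trace formula is Tamagawa's idea \cite{Tam}.
Booher and Voloch \cite{BV} used Fermat curves of degree $q-1$, together with the Cartier operator, to recover four-punctured lines from $L$-functions.
Our contribution is the fixed-point argument and the direct determination of $u$.

\medskip

Section~\ref{sec:cusps} treats the cusps, Section~\ref{sec:cross} their cross-ratios, and Section~\ref{sec:fermat} the Fermat curves.
The three theorems are deduced in Section~\ref{sec:main}.
Section~\ref{sec:refine}, on which they do not depend, recovers the sharper forms found in the body of \cite{Yam3}.

\section*{Notation and conventions}

The field $k$ is always finitely generated over its prime field.
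The letters $M,N$ denote positive integers, and $\ell$ a prime, all invertible in $k$.
We write $\Lambda\coloneqq\varprojlim_N\mu_N(\kbar)$ additively and fix a basis $\zeta$ of $\Lambda$ over $\Zp\coloneqq\prod_{\ell\neq p}\Z_\ell$.
The group $G_k$, and hence any group over it, acts on $\Lambda$ by the cyclotomic character $\chi$.
Cohomology is continuous.

A smooth curve $X$ is the complement of a finite \'etale subscheme in a smooth, proper, geometrically connected curve $X^{\mathrm{cpt}}$.
Its \emph{cusps} are the $\kbar$-points of that subscheme.
We identify the cusps of $X(n)$ with those of $X$, $G_k$-equivariantly, by the relative Frobenius morphism.
When $p=0$, we read $p^n$ as $1$ and $X(n)$ as $X$.

We rely on three classical facts.

\begin{enumerate}[(A)]
\item\label{f:homology}
(See \cite[Remark~(1.3)]{Tam}.)
For a smooth curve $Y$ over $k$ with set of cusps $E_Y$, there is a natural exact sequence of $G_k$-modules
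\[
0\to W_Y\to\Delta_Y^{\ab}\to T_Y\to0.
\]
Here $W_Y$ is the quotient of $\Lambda[E_Y]$ by the diagonal, $\zeta[y]$ generates the inertia group at $y\in E_Y$, and $T_Y$ is the prime-to-$p$ Tate module of the Jacobian of $Y^{\mathrm{cpt}}$.

\item\label{f:weil}
(Weil \cite{Weil}.)
If $k=\F_q$, the characteristic polynomial of Frobenius on $T_Y$ has integer coefficients and roots of absolute value $q^{1/2}$, and the trace is $q+1-\#Y^{\mathrm{cpt}}(\F_q)$.
For any $k$, it follows that no open subgroup of $G_k$ acts through $\chi$ on a nonzero element of $T_Y$: apply this to a Frobenius element at a closed point of good reduction, where $\chi$ takes the value $q$.

\item\label{f:units}
The group $k^\times$ is the product of a finite group of order prime to $p$ and a free abelian group.
Indeed, $k$ is the fraction field of a finitely generated normal domain, whose unit group is finitely generated \cite[Chapter~2, \S7]{Lang} and whose principal divisors form a free group.
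In particular, the Kummer map
\[
\kappa\colon k^\times\to H^1(G_k,\Lambda)=\varprojlim_Nk^\times/k^{\times N}
\]
is injective.
\end{enumerate}

\begin{Inotation}\label{not:basic}
Unless stated otherwise, $X_1$ and $X_2$ are smooth curves over $k$, the curve $X_1$ is of type $(0,r)$ with $r\geq3$, and
\[
\Phi\colon\Pm{X_1}\isoto\Pm{X_2}
\]
is a $G_k$-isomorphism.
We abbreviate
\[
E_i\coloneqq E_{X_i},\qquad A_i\coloneqq\Delta_{X_i}^{\ab},\qquad P_i\coloneqq\Pi_{X_i}^{(\ab)},
\]
and let $\phi\colon P_1\isoto P_2$ be the isomorphism induced by $\Phi$.
\end{Inotation}

\section{Group-theoretical reconstruction of the cusps}\label{sec:cusps}

The aim of this section is to show that $\phi$ respects the inertia and decomposition groups of the cusps.

\begin{lemma}\label{lem:cover}
Let $Y_1\to X_1$ and $Y_2\to X_2$ be the coverings defined by open subgroups $H_1\subset P_1$ and $H_2=\phi(H_1)$, viewed as smooth curves over their common field of constants $L$.
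Then $\Phi$ induces $G_L$-isomorphisms $W_{Y_1}\isoto W_{Y_2}$ and $T_{Y_1}\isoto T_{Y_2}$.
In particular, $X_2$ is of type $(0,r)$.
\end{lemma}

\begin{proof}
Since $\Delta_{Y_i}\supset\Delta_{X_i}'$, we have $\Delta_{Y_i}'\supset\Delta_{X_i}''$.
Thus $\Delta_{Y_i}^{\ab}$ is the abelianization of the inverse image of $H_i\cap A_i$ in $\Pm{X_i}$, and $\Phi$ induces a $G_L$-isomorphism $\Delta_{Y_1}^{\ab}\isoto\Delta_{Y_2}^{\ab}$.
By \ref{f:homology} and \ref{f:weil}, the submodule $W_{Y_i}$ consists exactly of the elements on which some open subgroup of $G_L$ acts through $\chi$, so it is preserved.
For the last assertion, take $H_1=P_1$ and compare ranks.
\end{proof}

For $e\in E_i$, let $\gamma_e\in A_i$ be the image of $\zeta[e]$, and let $I_e=\Zp\gamma_e$ be the inertia group.
By \ref{f:homology}, the $\gamma_e$ generate the $\Zp$-module $A_i$ with the single relation $\sum_e\gamma_e=0$.
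As $r\geq3$, any two of them are part of a basis.

Let $X_{i,N}\to X_{i,\kbar}$ be the covering with group $A_i/NA_i$, and let $E_{i,N}$ be its set of cusps.
This covering is Galois over $X_i$ with group $P_i/NA_i$, so $P_i$ acts on
\[
\widetilde E_i\coloneqq\varprojlim_NE_{i,N}.
\]
The fiber of $\widetilde E_i$ over $e\in E_i$ is a torsor under $A_i/I_e$.
The stabilizers in $P_i$ of its points are the \emph{decomposition groups at $e$}.

\begin{lemma}\label{lem:fixed}
An element $g\in P_1$ has a fixed point in $\widetilde E_1$ if and only if $\phi(g)$ has a fixed point in $\widetilde E_2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to an open subgroup $H_1$ with $H_1\cap A_1=NA_1$.
We obtain an isomorphism
\[
\Lambda[E_{1,N}]/\Lambda\isoto\Lambda[E_{2,N}]/\Lambda.
\]
Being induced by $\Phi$, it carries conjugation by $g$ to conjugation by $\phi(g)$.
Conjugation by $g$ sends $\zeta[y]$ to $\chi(g)\zeta[gy]$, so its trace is $\chi(g)(\#E_{1,N}^{\,g}-1)$; likewise for $\phi(g)$.
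Hence $\#E_{1,N}^{\,g}=\#E_{2,N}^{\,\phi(g)}$ for every $N$.
The lemma follows, since an inverse limit of nonempty finite sets is nonempty.
\end{proof}

\begin{proposition}\label{prop:inertia}
There are a $G_k$-equivariant bijection $E_1\to E_2$, $e\mapsto e'$, and a unit $u\in(\Zp)^\times$ such that
\[
\phi(\gamma_e)=u\gamma_{e'}\qquad(e\in E_1).
\]
\end{proposition}

\begin{proof}
The elements of $A_i$ with a fixed point in $\widetilde E_i$ form the set $\bigcup_eI_e$.
By Lemma~\ref{lem:fixed}, $\phi(\gamma_e)$ lies in some $I_{e'}$, so $\phi(I_e)\subset I_{e'}$.
In the same way, $\phi^{-1}(I_{e'})$ lies in an inertia group.
This group is $I_e$, because the inertia groups of distinct cusps intersect trivially.
Thus $\phi(I_e)=I_{e'}$, and $e\mapsto e'$ is a bijection.
It is equivariant because $gI_eg^{-1}=I_{ge}$.
Write $\phi(\gamma_e)=u_e\gamma_{e'}$ with $u_e$ a unit.
Then $\sum_eu_e\gamma_{e'}=0$, so all the $u_e$ are equal.
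\end{proof}

Replacing $k$ by a finite Galois extension, and $\Phi$ by its restriction, changes neither $e\mapsto e'$ nor $u$.
In this way we can arrange the following condition:
\begin{equation}\label{split}
\text{all cusps of $X_1$ and $X_2$ are $k$-rational, and $\mu_M(\kbar)\subset k$ for some $M>r$.}
\end{equation}
Under \eqref{split}, each decomposition group surjects onto $G_k$, and $P_i$ acts on $A_i$ through $\chi$.
Hence, once the fiber over a cusp $e$ is identified with $A_i/I_e$ by the choice of an origin, each $g\in P_i$ acts on it by an affine map
\begin{equation}\label{affine}
x\mapsto\chi(g)x+z_e(g),\qquad\text{where }\chi(g)\equiv1\pmod M.
\end{equation}

\begin{proposition}\label{prop:dec}
Assume \eqref{split}, and let $D\subset P_1$ be a decomposition group at $e\in E_1$.
Then $\phi(D)$ is contained in a decomposition group at $e'$.
\end{proposition}

\begin{proof}
We first show that each $g\in\phi(D)$ has a fixed point over $e'$.
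Put $\gamma\coloneqq\gamma_{e'}\in\phi(D)$.
By Lemma~\ref{lem:fixed}, each of the $M$ elements $\gamma^jg$ with $0\leq j<M$ has a fixed point in $\widetilde E_2$.
If this point lies over a cusp $f\neq e'$, then \eqref{affine} gives
\[
j\gamma+z_f(g)=0\quad\text{in }A_2/(I_f+MA_2).
\]
As $\gamma$ has order $M$ in this group, each $f\neq e'$ accounts for at most one $j$.
Since $M>r$, some $\gamma^jg$ has a fixed point over $e'$.
So does $g$, because $\gamma$ acts trivially on that fiber.

Thus $\phi(D)$ acts on $A_2/I_{e'}\cong\prod_\ell\Z_\ell^{r-2}$ by maps of the form \eqref{affine}, each having a fixed point.
The commutator of two of them is a translation with a fixed point, so these maps commute.
For each $\ell$, choose $g\in\phi(D)$ with $\chi(g)\neq1$ in $\Z_\ell$; this is possible since $k$ contains only finitely many roots of unity.
The fixed point of $g$ in $\Z_\ell^{r-2}$ is unique, and is therefore fixed by all of $\phi(D)$.
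Together these points give a fixed point of $\phi(D)$ over $e'$.
\end{proof}

\section{Reconstruction of cross-ratios}\label{sec:cross}

In this section we assume \eqref{split} and compare the positions of the cusps on the two curves.

A unit $h$ on $X_i$ has a Kummer class $\kappa(h)\in H^1(P_i,\Lambda)$, represented by $g\mapsto(g(h^{1/N})/h^{1/N})_N$.
Its restriction to $A_i$ is the homomorphism $\gamma_e\mapsto\ord_e(h)\zeta$.
If $\ord_e(h)=0$, its restriction to a decomposition group at $e$ is the inflation of $\kappa(h(e))\in H^1(G_k,\Lambda)$, as one sees by evaluating the functions $h^{1/N}$ at the corresponding point of $\widetilde E_i$.

\begin{definition}
A \emph{coordinate} is an isomorphism $t\colon X_1^{\mathrm{cpt}}\isoto\mathbb{P}^1_k$ that sends three cusps $e_0,e_1,e_\infty$ to $0,1,\infty$.
Its values at the other cusps are called \emph{cross-ratios} of $X_1$.
We denote by $t'\colon X_2^{\mathrm{cpt}}\isoto\mathbb{P}^1_k$ the isomorphism sending $e_0',e_1',e_\infty'$ to $0,1,\infty$.
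Note that $1-t$ is again a coordinate, with $(1-t)'=1-t'$.
\end{definition}

\begin{proposition}\label{prop:kummer}
Every coordinate $t$ satisfies $\phi^*\kappa(t')=u\,\kappa(t)$.
Moreover,
\begin{equation}\label{cross}
\kappa(t'(e'))=u\,\kappa(t(e))\qquad\text{for all }e\in E_1\setminus\{e_0,e_\infty\}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:inertia}, the class $\phi^*\kappa(t')-u\,\kappa(t)$ vanishes on $A_1$, so it is inflated from some $c\in H^1(G_k,\Lambda)$.
Restrict it to a decomposition group $D$ at $e\neq e_0,e_\infty$.
Since inflation from $G_k$ to $D$ is injective, Proposition~\ref{prop:dec} gives
\[
c=\kappa(t'(e'))-u\,\kappa(t(e)).
\]
The choice $e=e_1$ shows that $c=0$, which proves both assertions.
\end{proof}

\begin{lemma}\label{lem:nontorsion}
If some cross-ratio of $X_1$ is not a root of unity, then $u=p^{n_1-n_2}$ for some $n_1,n_2\geq0$.
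\end{lemma}

\begin{proof}
Let $\lambda=t(e)$ be such a cross-ratio, and put $\lambda'\coloneqq t'(e')$.
By \ref{f:units}, there is a homomorphism $v\colon k^\times\to\Z$ with $v(\lambda)\neq0$.
By \eqref{cross}, we have $v(\lambda')=u\,v(\lambda)$ in $\Zp$.
Hence $u$ is a rational number that is a unit at every $\ell\neq p$, that is, $u=\pm p^{n_1-n_2}$.

Suppose that the sign is negative, and put $w\coloneqq\lambda^{p^{n_1}}$.
Since $\kappa$ is injective, \eqref{cross} for $t$ and for $1-t$ gives
\[
(\lambda')^{p^{n_2}}=w^{-1},\qquad(1-\lambda')^{p^{n_2}}=(1-w)^{-1}.
\]
The left-hand sides add up to $1$, so $w^2-w+1=0$.
Then $w^6=1$, contrary to the choice of $\lambda$.
\end{proof}

\begin{remark}\label{rem:enough}
The hypothesis of Lemma~\ref{lem:nontorsion} clearly holds if $p>0$ and $X_1$ is non-isotrivial.
It also holds if $p=0$ and $r\geq5$.
Otherwise, every cross-ratio $\lambda$ would satisfy $|\lambda|=|1-\lambda|=1$, and so would be one of the primitive sixth roots of unity $\rho^{\pm1}$.
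A coordinate $t$ would then take both of these values at cusps, and the coordinate $\rho t$ would give the cross-ratio $\rho^2\neq\rho^{\pm1}$.
Thus the next section is not needed for Theorems~1 and~3 of \cite{Yam3}.
\end{remark}

\section{Twisted Fermat curves}\label{sec:fermat}

In this section, still under \eqref{split}, we determine $u$ without any hypothesis on the cross-ratios.
For a given $N$ and nonzero $a,b$, consider the smooth plane curve
\[
C_{a,b}\colon\ ax^N+by^N=z^N.
\]

\begin{lemma}\label{lem:twist}
Let $m$ be a positive integer with $m\equiv u\pmod N$.
For all $a,b\in k^\times$, the $G_k$-modules $T_{C_{a,b}}$ and $T_{C_{a^m,b^m}}$ are isomorphic.
\end{lemma}

\begin{proof}
Fix a coordinate $t$.
The two curves are the compactifications of the $\mu_N^2$-torsors
\[
x^N=\frac{t}{a},\quad y^N=\frac{1-t}{b}\quad\text{over }X_1,
\qquad
x^N=\frac{t'}{a^m},\quad y^N=\frac{1-t'}{b^m}\quad\text{over }X_2.
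\]
By Proposition~\ref{prop:kummer}, $\phi^*$ takes the class of the second torsor to $m$ times the class of the first in $H^1(P_1,\mu_N^2)$.
Multiplication by $m$ is an automorphism of $\mu_N^2$, so it does not change the $P_1$-set underlying a torsor.
Hence the two coverings are defined by open subgroups that correspond under $\phi$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\begin{lemma}\label{lem:count}
Let $q\geq5$ be a prime power, let $N=q-1$, and let $m>0$ be prime to $N$.
If $\#C_{a,b}(\F_q)=\#C_{a^m,b^m}(\F_q)$ for all $a,b\in\F_q^\times$, then $a\mapsto a^m$ is a field automorphism of $\F_q$.
\end{lemma}

\begin{proof}
Of the $N^2$ points of $\mathbb{P}^2(\F_q)$ with $xyz\neq0$, all lie on $C_{a,b}$ if $a+b=1$, and none does otherwise.
The curve has at most $3N<N^2$ points with $xyz=0$.
Therefore
\[
a+b=1\iff\#C_{a,b}(\F_q)\geq N^2,
\]
and so $a+b=1$ implies $a^m+b^m=1$.
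By homogeneity, $a^m+b^m=(a+b)^m$ whenever $a+b\neq0$.
This also holds when $a+b=0$, because $m$ is odd if $q$ is odd.
\end{proof}

\begin{proposition}\label{prop:exponent}
Let $k_0$ be the algebraic closure of the prime field in $k$.
\begin{enumerate}[(1)]
\item\label{it:expp}
If $p>0$ and $k_0=\F_q$, then $u\equiv p^n\pmod{q-1}$ for some $n\geq0$.
\item\label{it:exp0}
If $p=0$, then $u=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $G_k\to G_{k_0}$ is surjective.
So, for $a,b\in k_0^\times$, Lemma~\ref{lem:twist} gives an isomorphism of $G_{k_0}$-modules.

\noindent\ref{it:expp}
We have $q\geq5$ by \eqref{split}.
Take $N=q-1$ and $m\equiv u\pmod N$.
By \ref{f:weil}, the hypothesis of Lemma~\ref{lem:count} holds, and the assertion follows.

\noindent\ref{it:exp0}
Given $d\geq1$, choose a prime $q\geq5$ that splits completely in the number field $k_0(\mu_d)$.
Take $N=q-1$, which is a multiple of $d$, and $m\equiv u\pmod N$.
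For integers $a,b$ prime to $q$, the curves $C_{a,b}$ and $C_{a^m,b^m}$ have good reduction at a prime of $k_0$ above $q$, with residue field $\F_q$.
Comparing the traces of a Frobenius element at this prime, we see that the hypothesis of Lemma~\ref{lem:count} holds.
Since $\F_q$ has no nontrivial automorphism, $u\equiv1\pmod d$.
As $d$ is arbitrary, $u=1$.
\end{proof}

\section{Weak bi-anabelian results}\label{sec:main}

In this section we drop the assumption \eqref{split} and prove the theorems of the Introduction.

\begin{theorem}\label{thm:main}
In the setting of Notation~\ref{not:basic}, there are integers $n_1,n_2\geq0$ and a $k$-isomorphism $X_1(n_1)\isoto X_2(n_2)$ that induces $e\mapsto e'$ on the cusps.
If $k$ is finite, one can take $n_2=0$.
\end{theorem}

\begin{proof}
Choose a finite Galois extension $L/k$ over which \eqref{split} holds, and a coordinate $t$ on $X_{1,L}$.
We claim that, for suitable $n_1,n_2\geq0$,
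\begin{equation}\label{match}
t(e)^{p^{n_1}}=t'(e')^{p^{n_2}}\qquad\text{for all }e\in E_1\setminus\{e_0,e_\infty\}.
\end{equation}
If $u=p^{n_1-n_2}$, this follows from \eqref{cross} and the injectivity of $\kappa$.
By Lemma~\ref{lem:nontorsion} and Proposition~\ref{prop:exponent}\ref{it:exp0}, it remains to treat the case where $p>0$ and all cross-ratios lie in the field of constants $\F_q$ of $L$.
This includes the case of finite $k$.
Here $q-1$ annihilates $\kappa(t(e))$, so Proposition~\ref{prop:exponent}\ref{it:expp} turns \eqref{cross} into $\kappa(t'(e'))=p^n\kappa(t(e))$.
Thus \eqref{match} holds with $(n_1,n_2)=(n,0)$.

The curve $X_1(n_1)_L$ is the complement in $\mathbb{P}^1_L$ of $0$, $\infty$ and the points $t(e)^{p^{n_1}}$, and similarly for $X_2(n_2)_L$.
So \eqref{match} gives an $L$-isomorphism $f\colon X_1(n_1)_L\isoto X_2(n_2)_L$ inducing $e\mapsto e'$.
Since this bijection is $G_k$-equivariant, every $\mathrm{Gal}(L/k)$-conjugate of $f$ induces it as well.
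An isomorphism of projective lines is determined by the images of three points.
Hence $f$ equals its conjugates and descends to $k$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $X_1,X_2$ be smooth curves over $k$, with $X_1$ of type $(0,r)$ and $r\geq3$.
The existence of a $G_k$-isomorphism $\Pm{X_1}\isoto\Pm{X_2}$ is equivalent to:
\begin{enumerate}[(1)]
\item\label{it:zero} $X_1\cong_kX_2$, if $p=0$;
\item\label{it:finite} $X_1(n)\cong_kX_2$ for some $n\geq0$, if $k$ is finite;
\item\label{it:positive} $X_1(n_1)\cong_kX_2(n_2)$ for some $n_1,n_2\geq0$, if $p>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}.
For the other, the relative Frobenius morphism $X\to X(n)$ is a finite, radicial, surjective $k$-morphism, so it induces a $G_k$-isomorphism of fundamental groups \cite[Expos\'e~IX, Th\'eor\`eme~4.10]{SGA1}.
\end{proof}

\begin{remark}
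The corollary also holds for the geometrically metabelian quotients of the tame fundamental groups.
These are likewise unchanged by Frobenius twists, and a $G_k$-isomorphism between them induces one between the groups $\Pm{X_i}$.
\end{remark}

\section{Compatibility with the given isomorphism}\label{sec:refine}

In this section we show that $\phi$ itself is of geometric origin, as in \cite[Theorems~4.4, 6.3 and~6.4]{Yam3}.
We identify $\Pi^{(\ab)}_{X_i(n)}$ with $P_i$ by the relative Frobenius morphism.

\begin{proposition}\label{prop:compat}
Let $n_1,n_2\geq0$.
A $k$-isomorphism $X_1(n_1)\isoto X_2(n_2)$ inducing $\phi$ up to conjugation by $A_2$ exists if and only if $u=p^{n_1-n_2}$, and it is then unique.
Such a pair $(n_1,n_2)$ exists if $p=0$, and also if $p>0$ and $X_1$ is non-isotrivial.
\end{proposition}

\begin{proof}
The last assertion follows from Proposition~\ref{prop:exponent}\ref{it:exp0} and Lemma~\ref{lem:nontorsion}.
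The morphism $X_i\to X_i(n)$ has ramification index $p^n$ at each cusp.
Hence the isomorphism $\psi\colon P_1\isoto P_2$ induced by any $k$-isomorphism $f\colon X_1(n_1)\isoto X_2(n_2)$ satisfies $\psi(\gamma_e)=p^{n_1-n_2}\gamma_{f(e)}$.
This gives necessity and uniqueness.

Conversely, let $u=p^{n_1-n_2}$, and take $L$ and $f$ from the proof of Theorem~\ref{thm:main}.
Then $\phi=\psi$ on $A_1$, so $g\mapsto\phi(g)\psi(g)^{-1}$ defines a class $c\in H^1(G_k,A_2)$.
We must show that $c=0$.
For every coordinate $t$ over $L$, Proposition~\ref{prop:kummer} gives $\phi^*\kappa(t')=u\,\kappa(t)=\psi^*\kappa(t')$.
This says that $c|_{G_L}$ is killed by the homomorphism $\kappa(t')|_{A_2}\colon A_2\to\Lambda$.
Fixing the pole of $t$ and varying its zero, we obtain $r-1$ such homomorphisms, which together form an isomorphism $A_2\isoto\Lambda^{r-1}$.
Hence $c|_{G_L}=0$.
Since $A_2^{G_L}=0$, restriction to $G_L$ is injective, and $c=0$.
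\end{proof}

Over finite fields, $\Phi$ need not be assumed compatible with the Galois groups.

\begin{proposition}\label{prop:absolute}
Let $X_i$ be a smooth curve over a finite field $k_i$ for $i=1,2$, with $X_1$ of type $(0,r)$ and $r\geq3$.
Any isomorphism of profinite groups $\Phi\colon\Pm{X_1}\isoto\Pm{X_2}$ induces an isomorphism $\phi\colon P_1\isoto P_2$.
Up to conjugation by $A_2$, the latter comes from a unique compatible pair of isomorphisms of schemes $X_{1,\kbar_1}\isoto X_{2,\kbar_2}$ and $X_1\isoto X_2$.
\end{proposition}

\begin{proof}
We begin with a standard reduction to the relative case (compare \cite[Section~3]{Tam} and \cite[Section~1]{Yam3}).
Let $q_i\coloneqq\#k_i$, and let $F_i\in G_{k_i}$ be the Frobenius element.
By \ref{f:homology} and \ref{f:weil}, the $F_i$-coinvariants of $A_i$ are finite, so $G_{k_i}$ is the maximal torsion-free abelian quotient of $\Pm{X_i}$.
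Thus $\Phi$ induces isomorphisms $G_{k_1}\isoto G_{k_2}$, $P_1\isoto P_2$ and $A_1\isoto A_2$.
As $A_1\neq0$, the last one shows that the two fields have the same characteristic $p$.

Let $F_2^{\,a}$, with $a\in\hat\Z^\times$, be the image of $F_1$.
We have $\det(F_i\mid A_i)^2=p^{d_i}$ for integers $d_i>0$, so $p^{d_1}=p^{ad_2}$.
The cyclotomic character $\alpha\mapsto p^\alpha$ of $G_{\F_p}=\hat\Z$ is injective.
Hence the unit $a$ is a positive rational number, and so $a=1$.

For every $N$, the eigenvalues of a lift of $F_i$ on $\Delta_{X_{i,N}}^{\ab}$ have absolute value $q_i$ or $q_i^{1/2}$.
On the side of $X_1$, both values occur for large $N$, since $X_{1,N}$ then has positive genus.
Therefore $q_1=q_2$, and any identification of $\kbar_1$ with $\kbar_2$ makes $\Phi$ a $G_k$-isomorphism, where $k=k_1=k_2$.

Proposition~\ref{prop:exponent}\ref{it:expp}, applied over all finite extensions of $k$ satisfying \eqref{split}, shows that $u$ lies in the closed subgroup $p^{\hat\Z}=\chi(G_{\F_p})$.
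Changing the identification by $\tau\in G_{\F_p}$ rescales the generators $\gamma_e$ of one of the two curves by $\chi(\tau)$.
So exactly one identification gives $u=1$.
A compatible pair of isomorphisms of schemes is the same as an identification together with a $k$-isomorphism $X_1\isoto X_2$.
The assertion now follows from Proposition~\ref{prop:compat} with $n_1=n_2=0$.
\end{proof}

\end{document}
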